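\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}[1]{\overleftarrow{#1}}
\newcommand{\ra}[1]{\overrightarrow{#1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{On the structure of Ammann A2 tilings with errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the structure theorem of Durand, Shen and Vereshchagin for Ammann A2
tilings to tilings with errors. We classify the tilings that obey the matching
rule outside a bounded set. Away from that set, each of them differs from an A2
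tiling of the plane only along four rays, and three rays do not suffice. We then
show that a tiling with $k$ errors in a disc of radius $R$ differs there from an A2
tiling of the plane in $O((k+1)R)$ tiles, and that this is optimal for all
$0\le k\le R$. Finally, we show that A2 tilings do not withstand independent
random errors of any positive rate.
\end{abstract}

\section{Introduction}

Let $\psi$ be the positive root of $\psi^4+\psi^2=1$. The \emph{Golden Bee} is an
L-shaped hexagon made of two copies of itself, scaled by $\psi$ and $\psi^2$.
Ammann's A2 tiles are Golden Bees of sizes $1$ and $\psi$ whose sides carry
arrows. A tiling in which the arrows of neighbouring tiles match is called an
\emph{A2 tiling}. No A2 tiling of the plane is periodic~\cite{AGS,GS}.

Durand, Shen and Vereshchagin~\cite{DSV} proved that an A2 tiling of the plane
consists of one, two or four infinite supertiles, which in the last two cases
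are mirror images of each other. Their theorem needs the arrows to match
everywhere. They showed that this matters by constructing a tiling with finitely
many mismatches that no finite change can repair.

We describe what remains of this structure when errors are allowed. Call a point
a \emph{flaw} if it lies in a gap or on a pair of mismatched arrows. Our
results are the following.
\begin{itemize}
\item We list all tilings with a bounded set of flaws, up to finite changes
(Theorem~\ref{list}). Up to congruence, those that cannot be repaired form one
continuous family and 73 further classes. If the flaws lie in a bounded convex
set $K$, then the structure found in~\cite{DSV} persists except within a constant
distance of $K$ and of at most four rays (Theorem~\ref{rays}).
\item If the flaws in a disc of radius $R$ are covered by $k$ unit discs, then all
but $O((k+1)R)$ tiles of that disc belong to a single A2 tiling of the plane
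(Theorem~\ref{upper}). Nothing is assumed about the position of the flaws or
about the tiling outside the disc. The bound is optimal for all $0\le k\le R$
(Theorem~\ref{lower}), and for larger $k$ it is trivial.
\item If flaws are allowed only near a random set of arbitrarily small density,
a tiling can still differ from every A2 tiling in a fixed positive fraction
of its tiles (Theorem~\ref{random}).
\end{itemize}

The first result is the A2 counterpart of Conway's conjecture that every hole in a
Penrose tiling is equivalent to a ``decapod'' (see~\cite{Gardner} and
\cite[Section~10.5]{GS}). The idea of making holes by switching half-infinite
``worms'' is Conway's. Labb\'e, Mann and McLoud-Mann~\cite{LMM} raise similar
questions for the Jeandel--Rao tiles. The closest precursor of the second result
that we know is the work of Kalugin and Katz~\cite{KK}. They show, for a class of
matching rules defined by a homological condition, that a small concentration of
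defects forces a small overall phason gradient. Correct patches that do not extend to
the plane, which account for the case $k=0$, were studied by Dworkin and
Shieh~\cite{DS}. The third result contrasts with the stability under random errors
of robust tile sets~\cite{DRS} and of a variant of Robinson's tiles~\cite{GaS}.
The Robinson tiling is not robust, so our result is not a formal consequence of
the non-robustness proved in~\cite{DSV}.

Besides the results of~\cite{DSV}, we use two classical ideas. One is the
cut-and-project method of de~Bruijn~\cite{dB}. It is known that A2 tilings are
dual to tilings by golden triangles~\cite{Gel,Fre}, and Labb\'e~\cite{Labbe} gives a
polygonal coding of the related Wang tilings. Thus Proposition~\ref{windows} is
not new in substance; we prove it in the form we need. The other idea is
Ammann's: matching rules carry information along straight
lines~\cite[Chapter~10]{GS}. The use of several such directions to constrain a
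tiling goes back to Levitov~\cite{Lev}. Our choice of auxiliary lines that avoid
the errors resembles linearity testing~\cite{BLR}.

Section~\ref{sd} contains the definitions and Section~\ref{sr} the statements.
The theorems are proved in Section~\ref{sp}, and the auxiliary propositions in the
Appendix.

\section{Definitions}\label{sd}

We write $\tau=\psi^2$ and $\ph=1/\tau=1+\tau$. The open disc with centre $x$ and
radius $r$ is $B(x,r)$. The letter $C$ denotes a positive absolute constant that
may change from one occurrence to the next. The constants in $O(\cdot)$ are absolute too.

\begin{definition}
A \emph{large tile} is a hexagon congruent to the one with vertices
$(0,0)$, $(\psi,0)$, $(\psi,\psi^2)$, $(\psi^3,\psi^2)$, $(\psi^3,1)$, $(0,1)$.
A \emph{small tile} is a large tile scaled by $\psi$. The six sides, traversed in
this order, are divided into \emph{arrows} as follows:
\begin{align*}
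\text{large tile: }&\la3\la5,\quad \la4\la6,\quad \la5,\quad \la4,\quad \la3,\quad \ra6\ra4\la4;\\
\text{small tile: }&\la4\la6,\quad \ra3,\quad \la6,\quad \la5,\quad \la4,\quad \la3\la5.
\end{align*}
Here $\ra i$ has length $\psi^i$ and points forward, while $\la i$ points
backward. A \emph{tiling} is a set of tiles with disjoint interiors; it need not
cover the plane. The \emph{Arrow rule} says that two arrows with more than one
common point coincide, direction included. An \emph{A2 tiling} is a tiling that obeys this rule.
\end{definition}

\begin{definition}
A point is a \emph{flaw} of a tiling $T$ if it is not interior to the union of the
tiles, or if it lies on two arrows that together violate the Arrow rule. Two tilings
\emph{agree at} $x$ if they have the same tiles containing $x$. They are
\emph{almost equal} if their symmetric difference is finite. We denote by
$T(x,r)$ the set of tiles of $T$ that meet $B(x,r)$.
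\end{definition}

The larger and the smaller part of a Golden Bee are its \emph{son} and
\emph{daughter}; they are each other's \emph{brother} and \emph{sister}. The
\emph{substitution} $\sigma$ cuts every large tile into these parts and keeps the
small tiles. The result is a tiling at the scale $\psi$, to which all our notions
apply after rescaling. A \emph{supertile} is obtained from one large tile, of a
suitable scale, by several substitutions. An \emph{infinite supertile} is the union of a chain of
supertiles, each tiling the son or the daughter of the Bee tiled by the next. A
finite tiling is \emph{legal} if it is a subset of a supertile. We use the
following facts from \cite[Proposition~1, Theorems~1 and~4]{DSV}.
\begin{itemize}
\item[(F1)] Supertiles are A2 tilings, and some infinite supertile covers the plane.
\item[(F2)] Every A2 tiling $T$ of the plane is $\sigma T_1$ for a unique A2
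tiling $T_1=\sigma^{-1}T$ at the scale $1/\psi$. It is obtained by joining each small tile with its brother.
\item[(F3)] Every finite subset of an A2 tiling of the plane is legal.
\end{itemize}

From now on $(a,b)$ means the point with Cartesian coordinates $(\psi a,b)$.
Slopes refer to $a,b$, while distances and angles are Euclidean. We also need a
second plane $\mathbb R^2$, whose points we call \emph{phases}. Let
$\OO=\mathbb Z[\tau]$ and let $c\mapsto c'$ be its automorphism with $\tau'=-\ph$. For a point, an
affine map or a linear form with coefficients in $\OO$, a star means that all
coefficients are conjugated; the result refers to the phase plane. Put
$$
\Lambda=\{(a,b)\in\OO^2\mid b-\tau^2a\in2\OO\},\qquad M=\{\pm\tau^2,\pm\ph\}.
$$

\begin{definition}
A \emph{rail} is a line $L$ of the form $b=ma+2c$ with $m\in M$, $c\in\OO$. Its
\emph{dual} $L^*$ is the line $b=m'a+2c'$ in the phase plane. The \emph{sign}
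$s_\gamma(L)$ is $+$ if the phase $\gamma$ is above $L^*$, and $-$ if it is below.
If $\gamma\in L^*$, then $L$ is \emph{critical} for $\gamma$. A phase without
critical rails is \emph{generic}.
\end{definition}

The difference of any two slopes in $M$ is twice a unit of $\OO$, since
$\ph-\tau^2=2\tau$ and $\ph+\tau^2=2$. Hence four rails pass through every point
of $\Lambda$, two non-parallel rails meet at a point $p\in\Lambda$, and their duals
meet at $p^*$. So a phase has no critical rails, or one, or four concurrent ones.

Let $J(a,b)=(-b,\tau a)$. This is a quarter turn followed by scaling by $\psi$. It
preserves $\Lambda$, as $\tau^3-1\in2\OO$, and permutes the slopes in $M$. Let
$\Gamma$ be the group of maps $(a,b)\mapsto J^{-n}(\pm a,\pm b)+\lambda$ with
$\lambda\in\Lambda$ and $n\in\mathbb Z$. We call $n$ the \emph{level} of the map.
These maps take rails to rails. The set
$$
H=\bigl([0,1]\times[-\tau,0]\bigr)\cup\bigl([0,\tau]\times[0,\tau^2]\bigr)
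$$
is a large tile. Its son and daughter are $f_lH$ and $f_sH$, where $f_l,f_s\in\Gamma$ are given by
$$
f_l(a,b)=(\tau^2-b,\ \tau a-\tau),\qquad f_s(a,b)=(\tau a,\ -\tau b).
$$
Let $W$ be the closed triangle in the phase plane with vertices $(0,0)$,
$(1,\ph^2)$, $(-\ph,\ph^3)$ (see Fig.~\ref{fig}).

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=4]
\draw[thick] (0,-.618)--(.786,-.618)--(.786,0)--(.486,0)--(.486,.382)--(0,.382)--cycle;
\draw (0,-.236)--(.3,-.236)--(.3,0)--(.486,0);
\node at (.45,-.4) {$f_lH$}; \node at (.22,.16) {$f_sH$};
\fill (0,0) circle (.012); \node[left] at (0,0) {$0$};
\end{tikzpicture}
\hskip 2.5cm
\begin{tikzpicture}[scale=.92]
\draw[thick] (0,0)--(1,2.618)--(-1.618,4.236)--cycle;
\draw (1,2.618)--(-.618,1.618);
\node at (-.35,2.8) {$W_l$}; \node at (.05,1.4) {$W_s$};
\fill (0,0) circle (.05); \node[right] at (0,0) {$0$};
\end{tikzpicture}
\end{center}
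\caption{\small The tile $H$ and its window $W=W_l\cup W_s$.}\label{fig}
\end{figure}

\begin{definition}
The \emph{lattice tiles} are the large tiles $gH$, where $g\in\Gamma$ has level $0$,
and the small tiles $gf_sH$, where $g\in\Gamma$ has level $1$. In both cases the
\emph{window} $W(F)$ of such a tile $F$ is $g^*W$. A \emph{frame} is the set of
lattice tiles for some choice of Cartesian coordinates.
\end{definition}

A Golden Bee has no symmetries, so $F$ determines $g$, and an isometry taking a
lattice tile to a lattice tile is in $\Gamma$. Thus every tile belongs to exactly one frame. When we
work in a frame, we fix coordinates for it.

\section{Results}\label{sr}

We begin with two ways of constructing tilings.

\begin{proposition}\label{windows}
(a) The sides of the window of a lattice tile $F$ lie on the duals of three rails.
Each of these rails meets $B(x,2)$ for every $x\in F$.
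(b) The tiles of a legal tiling belong to one frame, and the interiors of their
windows have a common point.
(c) For generic $\gamma$ the set $T_\gamma=\{F\mid\gamma\in W(F)\}$ is an A2
tiling of the plane.
\end{proposition}

By (a), the tiles of $T_\gamma$ containing $x$ depend only on the signs of the
rails that meet $B(x,2)$. We can therefore let the sign vary along a rail. A
\emph{signing} $s$ assigns a sign $s(L,z)$ to every rail $L$ and point $z\in L$.
It \emph{follows $\gamma$ on} a set $U$ if $s(L,z)=s_\gamma(L)$ for all rails $L$ and all $z\in L\cap U$.

\begin{proposition}\label{glue}
For every signing $s$ there is a tiling $T[s]$ such that $T[s](x,r)=T_\gamma(x,r)$
whenever $s$ follows a generic phase $\gamma$ on $B(x,r+6)$.
\end{proposition}

\subsection{Tilings with a bounded set of flaws}

\begin{definition}
Let $\gamma$ be a phase. A \emph{labelling} $\omega$ assigns a sign to each of the
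two ends of every critical rail. It is \emph{coherent} if there is a phase $\delta$
such that both ends of every critical rail $L$ have the sign $s_\delta(L)$. Cut the
critical rails, if any, at a common point $p$. Give each half the sign of its end
(at $p$ use either sign), and give every other rail $L$ the constant sign
$s_\gamma(L)$. For this signing $s$ we call $T(\gamma,\omega)=T[s]$ a \emph{standard tiling}.
\end{definition}

With no critical rails we get $T_\gamma$. With one critical rail there are four
labellings, two of them coherent, and the choice of $p$ affects only finitely many
tiles. With four critical rails there are 256 labellings. Eight of them are coherent,
one for each sector between the four duals.

\begin{theorem}\label{list}
(a) The flaws of a standard tiling lie in a disc of radius $C$. If $\omega$ is
coherent, then $T(\gamma,\omega)$ is an A2 tiling of the plane.\\
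(b) Every tiling $T$ with a bounded set of flaws is almost equal to a standard
tiling $T(\gamma,\omega)$. The frame, $\gamma$ and $\omega$ are determined by $T$.\\
(c) Such a tiling is almost equal to an A2 tiling of the plane iff $\omega$ is coherent.\\
(d) Up to congruence and almost equality, the standard tilings with incoherent
labellings form continuum many classes with one critical rail and exactly 73
classes with four.
\end{theorem}

In particular, any finite collection of bounded holes can be replaced by one hole of
constant size. The next theorem says where a tiling can deviate from the structure
described in~\cite{DSV}.

\begin{theorem}\label{rays}
Assume that the flaws of $T$ lie in a bounded convex set $K$. Then there are an A2
tiling $T_0$ of the plane and at most four rays such that $T$ and $T_0$ agree at all
points farther than $C$ from $K$ and from the rays. If $T$ is almost equal to an
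A2 tiling of the plane, no rays are needed. In general three rays are not enough,
even if $T$ covers the plane and $C$ may depend on $T$.
\end{theorem}

\subsection{Tilings with $k$ flaws in a disc}

Theorem~\ref{rays} says nothing about the region between the flaws. The
following theorem covers it.

\begin{theorem}\label{upper}
Let $T$ be a tiling and $D$ a disc of radius $R\ge1$. Assume that the flaws of $T$
in $D$ can be covered by $k\ge0$ unit discs. Then there is an A2 tiling $T_0$ of
the plane such that\\
(a) at most $C(k+1)R$ of the tiles of $T$ that meet $D$ are not in $T_0$;\\
(b) in the concentric disc of radius $R/2$, the tilings $T$ and $T_0$ agree
outside at most $C(k+1)$ strips of width $1$.
\end{theorem}

\begin{theorem}\label{lower}
For every $R\ge C$ and every integer $0\le k\le R$ there are $T$ and $D$ as in
Theorem~\ref{upper} such that $T$ covers $D$ and every A2 tiling of the plane
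omits at least $(k+1)R/C$ of the tiles of $T$ that meet $D$.
\end{theorem}

\subsection{Random flaws}

In Theorem~\ref{lower} the flaws are placed deliberately. One might hope that rare
flaws in random positions do little harm. They can do a lot.

\begin{theorem}\label{random}
Let $0<\eps<1$. Mark the squares of the unit grid independently, each with
probability $\eps$. Almost surely there is a tiling $T$ with the following properties.
All its flaws are within distance $C$ of marked squares. For all large $R$, every A2
tiling of the plane omits at least $R^2/C$ tiles of $T(0,R)$. Here $C$ does not
depend on $\eps$.
\end{theorem}

\begin{remark}
The tiling in Theorem~\ref{random} may have gaps near the marked squares.
We also do not determine which standard tilings are almost equal to tilings
without gaps.
\end{remark}

\section{Proofs of theorems}\label{sp}

All the proofs read a signing off a given tiling $T$. Call a point $x$
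\emph{$r$-legal} if $T(x,r)$ is legal and covers $B(x,r)$. Such a point has a frame,
namely that of $T(x,r)$. Let $W(x,r)$ be the intersection of the interiors of
the windows of these tiles. By Proposition~\ref{windows} it is a non-empty open
convex set, and $T(x,r)=T_\delta(x,r)$ for all generic $\delta\in W(x,r)$.

\begin{proposition}\label{legal}
There is a constant $C_1\ge1$ such that, for all $r\ge1$, a point $x$ is $r$-legal
whenever $B(x,C_1r)$ contains no flaws.
\end{proposition}

\begin{proposition}\label{side}
There is a constant $r_0\ge2$ such that, if an $r_0$-legal point $z$ lies on a rail
$L$ of its frame, then $W(z,r_0)$ does not meet $L^*$.
\end{proposition}

In this situation we put $s_T(L,z)=s_\delta(L)$, where $\delta$ is any point of
$W(z,r_0)$. We call $(r_0+2)$-legal points \emph{clean}. Every point at distance at
least $\rho=C_1(r_0+2)$ from the flaws is clean. The next two lemmas are also proved in the Appendix.

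\begin{lemma}\label{signs}
(a) If $x$ is $r$-legal, $\delta\in W(x,r)$ and $z\in L\cap B(x,r-r_0)$, then
$s_T(L,z)=s_\delta(L)$.\\
(b) The frame is constant on any connected set of clean points, and $s_T(L,\cdot)$
is constant on any connected set of clean points of $L$.\\
(c) Let $x$ be clean for $T$ and for $S$, with the same frame. If $s_T=s_S$ at all
points of rails in $B(x,2)$, then $T$ and $S$ agree at $x$.\\
(d) If $s_T(L,z)$ and $s_S(L,z)$ are defined in the same frame and differ, then
some tile of $T(z,r_0)$ is not in $S$.
\end{lemma}

\begin{lemma}\label{count}
Let $I_1,I_2$ be intervals and let $P$ be the product of their lengths. The number
of $c\in\OO$ with $c\in I_1$, $c'\in I_2$ is at most $C(P+1)$. It is at least $P/C$ if $P\ge C$.
\end{lemma}

In particular, fix a slope and consider the rails that meet a given disc of radius $r$. Their
duals form a locally finite family of parallel lines with gaps $O(1/r)$.

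Theorem~\ref{upper} is proved directly from these statements.
Theorems~\ref{rays}, \ref{lower} and~\ref{random} also use the proof of Theorem~\ref{list}.

\subsection{The proof of Theorem~\ref{list}}

(a) Let $s$ be the signing that defines $T(\gamma,\omega)$ and put $r=r_0+2$. If
$|x-p|\ge C$, then $B(x,r+6)$ meets at most one half of one critical rail. The
duals of the rails meeting this disc are locally finite. So on this disc $s$ follows
any generic phase that is close enough to $\gamma$ and lies on the appropriate side
of the dual of that critical rail. By Proposition~\ref{glue}, the point $x$ is clean and is not a flaw, and
the signs of the tiling at $x$ are those of $s$. If $\omega$ is coherent, the
argument applies to every $x$: take a generic phase close to $\gamma$ that is on the
same side as $\delta$ of all the critical duals.

(b) Let $K$ be a bounded convex set containing the flaws, and $K^+$ its open
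$\rho$-neighbourhood. The complement of $K^+$ is connected and consists of clean
points, so it has one frame. For a rail $L$, the set $L\setminus K^+$ is either
$L$ or a pair of rays, and $s_T(L,\cdot)$ is constant on each component. Thus
both ends of every rail get a sign, and the two signs are equal if the rail
misses $K^+$.

\begin{claim}\label{phase}
There is a phase $\gamma$ such that both ends of every rail $L$ that is not critical
for $\gamma$ have the sign $s_\gamma(L)$.
\end{claim}
\begin{proof}
Take two parallel rails and follow them in the same direction. For a suitable $r$
and arbitrarily distant points $x$, both meet $B(x,r-r_0)$, and $x$ is $r$-legal by
Proposition~\ref{legal}. By Lemma~\ref{signs}(a) the signs of these two ends are
given by a single phase. Hence
\begin{itemize}
\item[$(*)$] if one of these ends has the sign $+$ and the other has the sign $-$,
then the dual of the first rail is below the dual of the second.
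\end{itemize}
Let points $x_n$ go to infinity along a line not parallel to any rail, so fast that
$x_n$ is $n$-legal and all rails meeting $B(x_n,n)$ miss $K^+$. Choose
$\delta_n\in W(x_n,n)$. For $n\ge2r_0$, both ends of a rail $L$ meeting
$B(x_n,n/2)$ have the sign $s_{\delta_n}(L)$. For each slope, Lemma~\ref{count}
gives such rails with duals within $O(1/n)$ of $\delta_n$, one above and one below.
By $(*)$, both ends of \emph{every} rail $L$ whose dual is farther than $C/n$ from
$\delta_n$ have the sign $s_{\delta_n}(L)$. The duals of each slope are dense, so
$|\delta_n-\delta_j|=O(1/n+1/j)$. The limit $\gamma$ of the $\delta_n$ is as required.
\end{proof}

Let $\omega$ consist of the signs of the ends of the critical rails. Outside a large
disc, $T$ and $T(\gamma,\omega)$ have the same signs. By
Lemma~\ref{signs}(c) they are almost equal. Almost equal tilings have the same
frame far away and the same signs at all ends. Any two phases are strictly
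separated by some dual, so these signs determine $\gamma$, and then $\omega$.

(c) One direction follows from (a). In an A2 tiling of the plane all points are
clean, so signs are constant along rails. On the critical rails they are given
by any $\delta\in W(p,r_0)$. So the labelling is coherent, and it remains to
use the uniqueness in (b).

(d) By (b), the classes correspond to the orbits of pairs $(\gamma,\omega)$ under
the maps of level $0$ in $\Gamma$. There are countably many such maps and continuum
many phases with one critical rail. This gives the first assertion.

A phase with four critical rails lies in $\Lambda^*$ and can be moved to $0$. The
stabilizer of $0$ consists of the four maps $(a,b)\mapsto(\pm a,\pm b)$. Each of the three
non-identity maps permutes the eight ends in four transpositions, and it either
keeps all signs or reverses all signs. So it fixes $2^4$ labellings. By Burnside's
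lemma there are $(256+3\cdot16)/4=76$ orbits. A coherent labelling, read in the
order of increasing $m'$, is a sequence of four signs with at most one change of
sign. The stabilizer acts on these by reversal and negation. There are three orbits,
those of ${+}{+}{+}{+}$, ${+}{+}{+}{-}$ and ${+}{+}{-}{-}$. This leaves 73.

\subsection{The proof of Theorem~\ref{rays}}\label{srays}

Keep the notation of the previous proof. The opposite of a coherent labelling is
coherent (reflect $\delta$ in $\gamma$). There are at most eight critical ends, so some
coherent $\omega_0$ differs from $\omega$ on at most four of them. If $\omega$ is coherent,
take $\omega_0=\omega$. Put $T_0=T(\gamma,\omega_0)$. Outside $K^+$, the signs of
$T$ and $T_0$ differ only on rays leading to those ends, a whole rail being counted
as two rays. Lemma~\ref{signs}(c) gives the first two assertions.

For the last one, note that the phase $(0,f)$ is generic when $f\notin2\OO$, and
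that $T_{(0,f)}$ is symmetric in the axis $a=0$. No tile crosses this axis, since
it would overlap its mirror image and hence be symmetric. So the left half of
one such tiling and the right half of another together tile the plane.

The same holds for the tilings $T(0,\omega_+)$ and $T(0,\omega_-)$, where
$\omega_\pm$ gives all eight ends the sign $\pm$. Indeed, on any given disc they coincide with
$T_{(0,f)}$ for small $f$ of the corresponding sign. Let $T$ be the left half
of $T(0,\omega_-)$ together with the right half of $T(0,\omega_+)$; this is the
example of \cite[Theorem~5]{DSV}. The two tilings agree on the axis far from the
origin, so the flaws of $T$ are bounded.

Suppose that an A2 tiling $T_0$ of the plane agrees with $T$ except within a bounded
distance of a bounded set and three rays. In Claim~\ref{phase} we may choose the discs $B(x_n,n)$
outside this region, so $T_0$ has the same frame and the phase $0$. Its signs
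are constant along rails. Hence each of the four critical rails has an end at
which the signs of $T$ and $T_0$ differ. By Lemma~\ref{signs}(d) the tilings
differ all along four rays with distinct directions, a contradiction.

\subsection{The proof of Theorem~\ref{upper}}

\subsubsection{The phase is almost constant}

\begin{lemma}\label{core}
There is a constant $C_2$ with the following property. Assume that the flaws of $T$ in
$B(x,100R)$ are covered by $k$ unit discs and that
$$
r=\frac R{C_2(k+1)}\ge2r_0+4.
$$
Then there are a frame and a phase $\gamma$ such that, on every segment in $B(x,R)$,
all points $y$ outside a set of length $R/100$ are $r$-legal, have this frame and
satisfy $W(y,r)\subset B(\gamma,C/r)$.
\end{lemma}

\begin{proof}
Call a straight line \emph{good} if its distance from each of the $k$ discs is at
least $C_1r$. The lines of a given direction that are not good fill strips of total
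width $O(kr)=O(R/C_2)$. Several times we shall choose a parameter in an
interval of length comparable to $R$ so that up to three lines depending on it are good.
We take $C_2$ large enough for this to be possible, and at least $C_1$. Then all
points of good lines in $D'=B(x,99R)$ are $r$-legal.

\emph{Step 1: the frame.} The frame is constant on the chord that a good line cuts
from $D'$. Given two good lines meeting $B(x,24R)$, take a good line that meets
$B(x,R)$ and makes angles of at least $45^\circ$ with both. It crosses both within
$B(x,60R)$. So the chords of all good lines meeting $B(x,24R)$ have the same frame.
We work in this frame and use only such lines.

\emph{Step 2: one coordinate of the phase is conserved along a good line.} Put
\begin{gather*}
\ell_1=b-\tau^2a,\qquad \ell_2=-\tau(b+\tau^2a),\\
\ell_3=\ell_1+\ell_2=\tau^2(b-\ph a),\qquad
\ell_4=\ell_1+\ph^2\ell_2=-\tau(b+\ph a).
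\end{gather*}
The level lines of these forms, which we call \emph{$i$-lines}, have the four
slopes in $M$. After conjugation,
\begin{equation}\label{conj}
\ell_3^*=\ell_1^*+\ell_2^*,\qquad \ell_4^*=\ell_1^*+\tau^2\ell_2^*.
\end{equation}
We write $\approx$ for equality up to $O(1/r)$. Let $y_1,y_2\in D'$ lie on a good
$i$-line, and let $\delta_j\in W(y_j,r)$. Consider a parallel rail at distance less
than $r/2$ from the line. The projection of $[y_1,y_2]$ to this rail consists of
clean points. By Lemma~\ref{signs}(a,b), its dual does not separate $\delta_1$
from $\delta_2$. These duals have gaps $O(1/r)$, so
\begin{equation}\label{cons}
\ell_i^*(\delta_1)\approx\ell_i^*(\delta_2).
\end{equation}

\emph{Step 3: contraction.} Use $u=\ell_1(y-x)$ and $v=\ell_2(y-x)$ as coordinates
of a point $y=\langle u,v\rangle$, and put $N=6R$. The points with $|u|,|v|\le N$ lie in
$B(x,24R)$, and the points of $B(x,2R)$ satisfy $|u|\le N$, $|v|\le N/3$. Call a value
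of $u$ or $v$ in $[-N,N]$ good if its line is good. For each good $u$ fix a point
$y\in D'$ on its line and $\delta\in W(y,r)$, and put $t_1(u)=\ell_1^*(\delta)$.
Define $t_2(v)$ in the same way, using $\ell_2^*$. Let $\Delta$ be the supremum of
$|t_1(u_2)-t_1(u_1)|$ over good $u_1,u_2$. It is finite, because finitely many tiles meet $D'$.

Given good $u_1,u_2$, put $w=\tau^2(u_2-u_1)$, so that $|w|<0.8N$. For every $v$ the points
$\langle u_2,v\rangle$ and $\langle u_1,v+w\rangle$ lie on one 4-line. Choose
$v\in[0,N/10]$ so that this line and the values $v$, $v+w$ are good.
By~\eqref{conj} and~\eqref{cons},
$$
t_1(u_2)+\tau^2t_2(v)\approx t_1(u_1)+\tau^2t_2(v+w).
$$
For every $u$ the points $\langle u+w,v\rangle$ and $\langle u,v+w\rangle$ lie on one 3-line.
Choose $u\in[0,N/10]$ so that this line and the values $u$, $u+w$ are good. Then
\begin{equation}\label{three}
t_1(u+w)+t_2(v)\approx t_1(u)+t_2(v+w).
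\end{equation}
The two relations give
$$
t_1(u_2)-t_1(u_1)\approx\tau^2\bigl(t_1(u+w)-t_1(u)\bigr).
$$
Therefore $\Delta\le\tau^2\Delta+O(1/r)$, that is, $\Delta=O(1/r)$. For any good
values $v,v+w\in[-N/3,N/3]$ we can choose $u$ as in~\eqref{three}, and so
$t_2(v)\approx t_2(v+w)$. Thus there is a phase $\gamma$ such that
$W(y,r)\subset B(\gamma,C/r)$ for all $y\in B(x,2R)$ whose two coordinates are good.

\emph{Step 4: other points.} Every good $i$-line that meets $B(x,R)$ contains such a point $y$.
By~\eqref{cons}, for all its points $z\in D'$ and all $\delta\in W(z,r)$ we have
$\ell_i^*(\delta)\approx\ell_i^*(\gamma)$. Hence the conclusion of the lemma holds
at every point of $B(x,R)$ that lies on good $i$-lines for two values of $i$. Any segment
makes an angle bounded away from zero with at least two of the four directions.
So its remaining points have total length $O(R/C_2)\le R/100$.
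\end{proof}

\subsubsection{From the phase to the tiles}

Let $D=B(o,R)$. The \emph{depth} of a point is $h(y)=R-|y-o|$, and the depth of a
line is the largest depth of its points. Put $h_0=C_3(k+1)$, where $C_3\ge2\rho$ is
so large that Lemma~\ref{core} applies to the disc $D_y=B(y,h(y)/100)$ whenever
$h(y)\ge h_0$. The lemma gives a frame and a phase $\gamma_y$. If $R\le4h_0$, the theorem is
trivial, so let $R>4h_0$.

If $y,z$ have depth at least $h_0$ and $|y-z|\le h(y)/1000$, then $D_y\cap D_z$ contains a segment of length
$h(y)/100$. Some point $q$ of it satisfies the conclusion of the lemma for both
discs. One of the two sets $W(q,\cdot)$ involved contains the other. So the frames
coincide and $|\gamma_y-\gamma_z|=O((k+1)/h(y))$. Move from $o$ to $y$ along the
radius by such steps, with the depth decreasing geometrically. We see that all the frames
coincide and that
\begin{equation}\label{chain}
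|\gamma_y-\gamma|=O\bigl((k+1)/h(y)\bigr),
\end{equation}
where $\gamma$ is a fixed generic phase within $1/R$ of $\gamma_o$. We take $T_0=T_\gamma$.

Let $L$ be a rail of depth $h\ge h_0$ at distance at least $\rho$ from the flaws in
$D$, and let $y$ be its deepest point. The points of $L$ of depth at least $\rho$
are clean and form a segment containing $L\cap D_y$. By Lemmas~\ref{core}
and~\ref{signs} and by~\eqref{chain}, this whole segment has the common frame and the sign
$s_\delta(L)$, for some $\delta$ with $|\delta-\gamma|\le C_4(k+1)/h$.
Call a rail \emph{exceptional} if
\begin{enumerate}
\item it is closer than $\rho$ to a flaw in $D$, or
\item its depth is less than $h_0$, or
\item it has depth $h\ge h_0$ and its dual is within $C_4(k+1)/h$ of $\gamma$.
\end{enumerate}
Every other rail $L$ has the sign $s_\gamma(L)$ at its points of depth at least
$\rho$. Suppose that $h(x)\ge\rho+2$ and that $B(x,2)$ meets no exceptional rail. Rails pass arbitrarily
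close to $x$, so $x$ is at distance at least $\rho$ from the flaws and has the common
frame. By Lemma~\ref{signs}(c), $T$ and $T_0$ agree at $x$.

It remains to measure the set of the other points of $D$. Those of depth less than
$\rho+2$ have area $O(R)$. Rails of the first kind account for $4k$ strips of width
$O(1)$. Rails of the second kind account for eight caps of height $h_0+2$. In $D$ these
strips and caps have area $O((k+1)R)$. Now consider rails of the third kind with depth in
$[h/2,h]$. For each slope, their parameter $c$ lies in two intervals of length
$O(h)$, and $c'$ lies in an interval of length $O((k+1)/h)$. By
Lemma~\ref{count} there are $O(k+1)$ of them. The 2-neighbourhood of each meets $D$ in
area $O(\sqrt{Rh})$. Summing over $h=R,R/2,R/4,\dots$, we again get $O((k+1)R)$.

A tile of $T\setminus T_0$ that meets $D$ lies in the union of the set just measured and the
ring $B(o,R+2)\setminus D$. This proves (a). The rails that pass within distance 2 of
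$B(o,R/2)$ have depth at least $R/4$. None of them is of the second kind, and
$O(k+1)$ are of the third kind. This proves (b).

\subsection{The proof of Theorem~\ref{lower}}

\begin{lemma}\label{sep}
Let $\gamma_0$ and $\gamma_1=\gamma_0+(0,\eta)$ be generic, where $C/R\le\eta\le1$.
Then, for any points $x_0,x_1$, every A2 tiling $S$ of the plane omits at least
$\eta R^2/C$ tiles of $T_{\gamma_0}(x_0,R)\cup T_{\gamma_1}(x_1,R)$.
\end{lemma}
\begin{proof}
If $S$ has another frame, it omits all these tiles. Otherwise let $\gamma$ be its
phase from Claim~\ref{phase}, and fix $m\in M$. For some $i$, the values of $b-m'a$
at $\gamma$ and $\gamma_i$ differ by at least $\eta/2$. Take an open interval of length
$\eta/2$ between them. Consider the rails of slope $m$ that meet $B(x_i,R/2)$
and have $2c'$ in this interval. By Lemma~\ref{count}, their total length inside
$B(x_i,R-r_0)$ is at least $\eta R^2/C$, and a disc of radius $r_0+2$ meets $O(1)$ of
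them. The signs of $S$ and $T_{\gamma_i}$ differ on these rails. By
Lemma~\ref{signs}(d), each of their points is within $r_0$ of an omitted tile. One
tile accounts for length $O(1)$, and the lemma follows.
\end{proof}

Assume first that $k\ge k_0$, where $k_0$ is a large constant. Let $D=B(0,R)$ and
$\eta=k/(C_5R)$. Choose generic phases $\gamma_0=(0,f)$ and $\gamma_1=(0,f+\eta)$. As
in Section~\ref{srays}, the left half of $T_{\gamma_0}$ and the right half of
$T_{\gamma_1}$ form a tiling $T$ of the plane. A flaw of $T$ is a point of the axis at
which the two tilings disagree. So it is within distance 2 of a rail whose dual separates
$\gamma_0$ from $\gamma_1$. By Lemma~\ref{count}, the flaws in $D$ are covered by
$O(\eta R+1)$ unit discs. This is at most $k$ if $C_5$ and $k_0$ are large.
Lemma~\ref{sep}, applied to discs of radius $R/2$ in the two halves of $D$, gives the bound.

For $k<k_0$ one example without flaws is enough. Take $T=T(0,\omega)$, where the
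right ends, in the order of increasing $m'$, have the signs ${+}{-}{+}{-}$. Put the
centre of $D$ on the positive $a$-axis at distance $R+C$ from the origin. Then $D$
has no flaws, and the signs of $T$ in $D$ are the prescribed ones. The rails make angles of
less than $65^\circ$ with the axis, so each critical rail meets $D$ in a segment of length at
least $R/C$. An A2 tiling of the plane in another frame omits all tiles of $T$. In
the same frame, its signs on these four rails are constant and are given by one phase, as
we see at the origin. So they change at most once in the order of increasing $m'$,
and they differ from the signs of $T$ on one of the segments. By Lemma~\ref{signs}(d), at
least $R/C$ tiles are omitted.

\subsection{The proof of Theorem~\ref{random}}

We join two tilings $T_{\gamma_1}$ and $T_{\gamma_0}$ by a signing that changes only
at marked squares. Grid squares are taken closed. Let $X$ be the half-plane $a\le0$.

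\subsubsection{The construction}

Fix a real $a_0\notin\mathbb Q(\tau)$ and a small rational $\eta>0$, both independent of
$\eps$. The phase $(a_0,f)$ is generic for every rational $f$. Put
$\gamma_0=(a_0,0)$ and $\gamma_1=(a_0,\eta)$. Call a rail $L$ \emph{active} if $L^*$
crosses the segment $[\gamma_0,\gamma_1]$, and let $(a_0,\theta(L))$ be the crossing point. By the
choice of $a_0$, the heights $\theta(L)$ are distinct. The phase $(a_0,f)$ gives an
active rail the sign $+$ iff $f>\theta(L)$. On the other rails its sign does not depend on
$f\in[0,\eta]$, and we give them this constant sign.

Two non-parallel active rails that meet a disc $B(x,7)$ cross at a point
$p\in\Lambda\cap B(x,C_6)$, where $C_6\ge7$ is an absolute constant, and
$|p^*-\gamma_0|=O(\eta)$. Recall that $|dd'|\ge1$ for every non-zero $d\in\OO$. So for
small $\eta$ there is at most one such $p$, and at most one active rail of each
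slope meets the disc. Thus at most four active rails meet $B(x,7)$, and they have a
common point in $B(x,C_6)$.

Let $L$ be active and $z\in L$. A \emph{climb} from $(L,z)$ is a polygonal path
$z=p_0,p_1,\dots,p_{n+1}\in X$ whose legs $[p_j,p_{j+1}]$ lie on active rails
$L_j$, with $L_0=L$ and $\theta(L_0)<\dots<\theta(L_n)$. Legs of length zero are allowed. A
climb is \emph{free} if it meets no marked square. Put $s(L,z)=+$ if $z\in X$ or
there is a free climb from $(L,z)$, and put $s(L,z)=-$ otherwise. Let $T=T[s]$.

The sign is constant on any segment of a rail that meets no marked square. At a
crossing point outside the marked squares, if an active rail has the sign $+$, then so does
every active rail of smaller height through that point. Hence, if $B(x,C_6)$ meets no
marked square, then $s$ follows some phase $(a_0,f)$ with rational $f$ on $B(x,7)$. By
Proposition~\ref{glue}, $x$ is then not a flaw. This is the first property of $T$.

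\subsubsection{Free climbs are short}

\begin{claim}\label{climb}
If a point $z$ of an active rail $L$ is at distance $t>0$ from $X$, then
$\Pr[s(L,z)=+]\le\exp(C/\eps-\eps t/12)$.
\end{claim}
\begin{proof}
We may stop a climb at its first point in $X$ and delete its inner legs of length zero. Then
$p_{j+1}-p_j=d_j(1,m_j)$ for $1\le j<n$, where $m_j\in M$ and $d_j\in\OO\setminus\{0\}$.
There is one climb with $n=0$. Any other is determined by $p_1$, the pairs
$(d_j,m_j)$ and the slope of $L_n$.

Write $\theta_j=\theta(L_j)$. The point $p_j^*=L_{j-1}^*\cap L_j^*$ is within
$O(\theta_j-\theta_{j-1})$ of both $(a_0,\theta_{j-1})$ and $(a_0,\theta_j)$. The
heights increase and stay in $[0,\eta]$, so $\sum_j|d_j'|\le C_7$.

The legs lie on distinct rails, and a square meets at most four active rails. So a climb
of length $Z$ meets at least $Z/(4\sqrt2)\ge Z/6$ squares. Moreover $Z\ge t$ and
$Z\ge|p_1-z|+\frac12\sum_j|d_j|$. Hence, for any $\kappa>0$, it is free with probability at most
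$$
e^{-\eps Z/6}\le
e^{\kappa C_7/\eps-\eps t/12}\;e^{-\eps|p_1-z|/12}
\prod_{j=1}^{n-1}\exp\Bigl(-\frac{\eps|d_j|}{24}-\frac{\kappa|d_j'|}{\eps}\Bigr).
$$
We sum this over all climbs. As $p_1^*$ is bounded, there are $O(1)$ choices of $p_1$ per unit
length of $L$. So the sum of $e^{-\eps|p_1-z|/12}$ is $O(1/\eps)$. Each pair
$(d_j,m_j)$ contributes at most the factor
$$
Q=4\sum_{d\in\OO\setminus\{0\}}\exp\bigl(-\eps|d|/24-\kappa|d'|/\eps\bigr).
$$
Replacing $d$ by $\tau^id$ multiplies the coefficients $\eps/24$ and $\kappa/\eps$ by
$\tau^i$ and $\tau^{-i}$. For a suitable $i$ both become at least
$\tau\sqrt{\kappa/24}$. Since the pairs $(d,d')$ form a lattice, $Q\le1/2$ for a large
absolute constant $\kappa$. Summation over $n$ proves the claim.
\end{proof}

The grid cuts the active rails into pieces, at most four in each square. If
$s(L,z)=+$ and $z\notin X$, then $z$ is in no marked square, so the midpoint of a
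piece containing $z$ also has the sign $+$. Consider the event that some midpoint in
$B(0,10j)$ at distance at least $j$ from $X$ has the sign $+$. By
Claim~\ref{climb} its probability is $O(j^2)\exp(C/\eps-\eps j/12)$. By the
Borel--Cantelli lemma, almost surely this happens for only finitely many integers $j$.

Let $x_R$ be the point of the positive $a$-axis at distance $R/2$ from the origin. For all
large $R$, the signing follows $\gamma_0$ on $B(x_R,R/4+6)$ and $\gamma_1$ on
$B(-x_R,R/4+6)$. Thus $T(0,R)$ includes $T_{\gamma_0}(x_R,R/4)$ and
$T_{\gamma_1}(-x_R,R/4)$. Lemma~\ref{sep} completes the proof.

\appendix
\section{Appendix}

\subsection{The proof of Lemma~\ref{count}}

The pairs $(c,c')$ form a lattice in $\mathbb R^2$. Multiplication of $c$ by $\tau^i$
preserves this lattice and multiplies the sides of the rectangle $I_1\times I_2$ by
$\tau^i$ and $\tau^{-i}$. So we may assume that the ratio of the sides is between $\tau$
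and $\ph$. For such rectangles both bounds hold in any fixed lattice.

\subsection{The proof of Proposition~\ref{windows}}

(a) The vertices of $W$ are the conjugates of the points $(0,0)$, $(1,\tau^2)$,
$(\tau,-\tau^3)$ of $\Lambda$. The lines through pairs of these points have slopes $\tau^2$,
$-\tau^2$ and $\ph$, so they are rails. They all meet $H$, which contains the first and the third point.
So the rails for the window $g^*W$ meet $gH$. This Bee contains the tile in question,
and for levels $0$ and $1$ its diameter is less than 2.

(b) We have $f_l^*(a,b)=(\ph^2-b,\ \ph-\ph a)$ and $f_s^*(a,b)=(-\ph a,\ \ph b)$.
The point $(-\tau,\ph)=\tau^2(-\ph,\ph^3)$ lies on a side of $W$. The segment from it to
$(1,\ph^2)$ cuts $W$ into a triangle $W_s$ with vertex $(0,0)$ and a triangle $W_l$.
Substituting the vertices, we get $f_s^*W_s=W$ and $f_l^*W_l=W$. Hence
\begin{equation}\label{nest}
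g^*W\subset(gf_l)^*W\quad\text{and}\quad g^*W\subset(gf_s)^*W\qquad\text{for all }g\in\Gamma.
\end{equation}
Take a supertile with more than one tile, and the frame of one of its tiles. Passing to parents, we see that
it tiles $gH$ for some $g\in\Gamma$ of positive level. Its tiles have
the form $gf_1\cdots f_jH$ with $f_i\in\{f_l,f_s\}$, and each small one is the daughter
of a Bee of level 1. So they are lattice tiles, and by~\eqref{nest} their windows contain $g^*W$.
Every legal tiling is a subset of such a supertile.

(c) We show that the \emph{cells} $F\times W(F)$ tile $\mathbb R^4$. By (F1)
there is an infinite supertile $U$ that covers the plane and contains $H$.
By~\eqref{nest}, the triangles $g^*W$ of its supertiles form a decreasing chain. So
all tiles of $U$ have a common phase $\delta$ in their windows. For $\lambda\in\Lambda$,
the same is true of $U+\lambda$ and $\delta+\lambda^*$. Thus the cells cover the dense
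set $\mathbb R^2\times(\delta+\Lambda^*)$.

The cells form eight orbits under the lattice $\{(\lambda,\lambda^*)\mid\lambda\in\Lambda\}$.
So their union is closed and equals $\mathbb R^4$. We measure volume in the coordinates
$a,b$. The lattice has covolume $4\cdot(\sqrt5)^2=20$. The areas of $H$ and $W$ are $1-\tau^4$
and $\ph^3$, and for a small tile both areas are multiplied by $\tau$. Eight
representative cells therefore have total volume
$$
4(1-\tau^4)\ph^3(1+\tau^2)=20.
$$
Hence the interiors of the cells are disjoint.

A generic $\gamma$ is on the boundary of no window, so $T_\gamma$ is a tiling of the
plane. Given finitely many of its tiles, choose $\lambda$ so that
$\delta+\lambda^*$ is interior to all their windows. Each of these tiles overlaps a tile
of $U+\lambda$. Their cells then overlap too, so the two tiles are equal. Thus all finite subsets
of $T_\gamma$ are legal, and $T_\gamma$ is an A2 tiling by (F1).

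\subsection{The proof of Proposition~\ref{glue}}

Call a pair $(y,\gamma)$ admissible if $\gamma$ is generic and $s$ follows $\gamma$ on
$B(y,6)$. Let $T[s]$ consist of the tiles $F$ such that $y\in F\in T_\gamma$ for some
admissible pair. Suppose that tiles $F$ and $G$, coming from $(y,\gamma)$ and $(z,\delta)$,
overlap. Then $|y-z|<4$, so $s_\gamma$ and $s_\delta$ coincide on the rails meeting
$B(z,2)$. By Proposition~\ref{windows}(a) we have $G\in T_\gamma$, and hence $G=F$. So $T[s]$
is a tiling. If $s$ follows $\gamma$ on $B(x,r+6)$, then $(y,\gamma)$ is admissible for
all $y\in B(x,r)$. Hence $T[s]$ includes $T_\gamma(x,r)$, which covers $B(x,r)$.

\subsection{The proof of Proposition~\ref{legal}}

We first find $\rho_0$ such that $x$ is 10-legal whenever $B(x,\rho_0)$ has no flaws.
Suppose instead that for every $n$ there are a tiling $T_n$ and a point $x_n$ that is not 10-legal,
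although $B(x_n,n)$ has no flaws. After an isometry, $x_n$ lies in one of two fixed tiles,
and this tile is in $T_n$. In a disc without flaws, any two tiles are linked by a chain in which
consecutive tiles share an arrow. So for fixed $j$ and large $n$ there are finitely
many possibilities for $T_n(0,j)$. A diagonal argument gives a subsequence along which
every $T_n(0,j)$ stabilizes. The limit is an A2 tiling of the plane with an
illegal finite subset, contrary to (F3).

Now let $B(x,R)$ have no flaws. For $y\in B(x,R-\rho_0)$ we have $T(y,10)=S_y(y,10)$ for
some A2 tiling $S_y$ of the plane. For a tile $F\in T$ meeting $B(x,R-\rho_0)$, define
$F^+$ as follows. If $F$ is small, join it with its brother. If $F$ is large and its
sister is in $T$, join it with its sister. Otherwise let $F^+=F$. This rule is
local, so $F^+\in\sigma^{-1}S_y$ whenever $F$ meets $B(y,6)$. Hence two
overlapping tiles $F^+,G^+$ lie in one tiling $\sigma^{-1}S_y$ and coincide. So the
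tiles $F^+$ form a tiling $T_1$ at the scale $1/\psi$ with $\sigma T_1\subset T$. It agrees with
$\sigma^{-1}S_y$ at $y$, so by (F2) it has no flaws in $B(x,R-\rho_0)$.

If $R\ge\rho_0\sum_{j=0}^n\psi^{-j}$, we can repeat this $n$ times. We get a tiling $T_n$ at
the scale $\psi^{-n}$ with $\sigma^nT_n\subset T$ and without flaws in $B(x,\rho_0\psi^{-n})$. Then
$T_n(x,10\psi^{-n})$ is legal and covers its disc. The same holds for its image under $\sigma^n$, so $x$
is $10\psi^{-n}$-legal for $T$. For the least $n\ge0$ with $10\psi^{-n}\ge r$, the required $R$ is $O(r)$.

\subsection{The proof of Proposition~\ref{side}}

Let $L$ have slope $m$, and let $z\in L$ and $\delta\in L^*$. The windows of $H$ and of its
mirror image have sides in all four dual directions, and $\Lambda$ acts
transitively on the rails of slope $m$. So some lattice tile has a window with a side on
$L^*$. By Proposition~\ref{windows}(a) this tile is within distance 2 of $L$. Translation by
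$d(1,m)$, where $d\in\OO$, moves the tile along $L$ and moves that side along $L^*$ by $d'(1,m')$.
The moved side has $\delta$ as an inner point when $d'$ is in a certain interval, whose
length is bounded below. By Lemma~\ref{count}, such a $d$ exists in every interval of a
large constant length. So for a suitable constant $r_0$ there is a lattice tile
$F$ that meets $B(z,r_0)$ and has $\delta$ on the boundary of its window.

Suppose that $\delta\in W(z,r_0)$. This open set then contains a generic phase
$\gamma\in W(F)$. Hence $F\in T_\gamma(z,r_0)=T(z,r_0)$. So $W(z,r_0)$ lies in the interior
of $W(F)$, which does not contain $\delta$. This is a contradiction.

\subsection{The proof of Lemma~\ref{signs}}

(a) We have $T(z,r_0)\subset T(x,r)$. So $z$ is $r_0$-legal and $W(x,r)\subset W(z,r_0)$.

(b) If $x$ is clean, all points of $B(x,2)$ have the frame of $x$, and by (a) the sign
is constant on $L\cap B(x,2)$. So the frame and the sign are locally constant.

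(c) Take generic phases $\gamma$ and $\delta$ in the sets $W(x,r_0+2)$ for $T$ and for $S$.
By (a), they give the same signs to the rails meeting $B(x,2)$. By
Proposition~\ref{windows}(a), $T_\gamma$ and $T_\delta$ agree at $x$. Hence so do $T$ and $S$.

(d) If $T(z,r_0)\subset S$, then $S(z,r_0)=T(z,r_0)$ and the signs are equal.

\begin{thebibliography}{99}

\bibitem{AGS} R. Ammann, B. Gr\"unbaum, G.\,C. Shephard, Aperiodic tiles,
Discrete and Computational Geometry 8 (1992) 1--25.

\bibitem{BLR} M. Blum, M. Luby, R. Rubinfeld, Self-testing/correcting with
applications to numerical problems, Journal of Computer and System Sciences 47 (1993) 549--595.

\bibitem{dB} N.\,G. de Bruijn, Algebraic theory of Penrose's non-periodic tilings of
the plane I, II, Indagationes Mathematicae 43 (1981) 39--66.

\bibitem{DRS} B. Durand, A. Romashchenko, A. Shen, Fixed-point tile sets and their
applications, Journal of Computer and System Sciences 78 (2012) 731--764.

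\bibitem{DSV} B. Durand, A. Shen, N. Vereshchagin, On the structure of Ammann A2
tilings, arXiv:1112.2896.

\bibitem{DS} S. Dworkin, J.-I. Shieh, Deceptions in quasicrystal growth,
Communications in Mathematical Physics 168 (1995) 337--352.

\bibitem{Fre} D. Frettl\"oh, Duality of model sets generated by substitutions,
Rev. Roumaine Math. Pures Appl. 50 (2005) 619--639.

\bibitem{Gardner} M. Gardner, Extraordinary nonperiodic tiling that enriches the
theory of tiles, Scientific American, January 1977.

\bibitem{GaS} L. Gayral, M. Sablik, On the Besicovitch-stability of noisy random
tilings, arXiv:2104.09885.

\bibitem{Gel} G. Gelbrich, Fractal Penrose tiles II: tiles with fractal boundary as
duals of Penrose triangles, Aequationes Mathematicae 54 (1997) 108--116.

\bibitem{GS} B. Gr\"unbaum, G.\,C. Shephard, Tilings and Patterns, Freeman, New York, 1987.

\bibitem{KK} P. Kalugin, A. Katz, Robust minimal matching rules for quasicrystals,
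arXiv:1809.10614; see also arXiv:1909.07436.

\bibitem{Labbe} S. Labb\'e, Metallic mean Wang tiles II: the dynamics of an aperiodic
computer chip, arXiv:2403.03197.

\bibitem{LMM} S. Labb\'e, C. Mann, J. McLoud-Mann, Nonexpansive directions in the
Jeandel--Rao Wang shift, arXiv:2206.02414.

\bibitem{Lev} L.\,S. Levitov, Local rules for quasicrystals, Communications in
Mathematical Physics 119 (1988) 627--666.

\end{thebibliography}
\end{document}
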